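\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{The Usual Square Function Beyond Weak Flatness}
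\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a finite Radon measure in $\R^{n+1}$ with positive and finite upper $n$-density. Jaye and Wang showed that, for $n=1$, the usual square function estimate forces a weakly flat $\mu$ to be rectifiable. We prove this in every dimension, and we show that flatness can be replaced by the requirement that blow-ups of the support have empty interior. Under either hypothesis, rectifiability is equivalent to nontangential finiteness of the square function. For measures with porous support we prove, with no density assumption, that the square function is comparable to an explicit geometric quantity built from $\beta$-numbers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $n\ge1$, $d=n+1$, $\mu$ is a finite Radon measure on $\R^d$, and $E=\supp\mu$. We call $\mu$ \emph{$n$-rectifiable} if $\mu\ll\Hn$ and $\mu$ vanishes outside a countable union of $n$-dimensional Lipschitz graphs. With $\Phi$ the fundamental solution of the Laplacian, put
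\[
T\mu(z)=\int\nabla^2\Phi(z-y)\,d\mu(y),\qquad
\cS(\mu;A)=\int_{A\setminus E}|T\mu(z)|^2\dist(z,E)\,dz,\qquad \cS(\mu)=\cS(\mu;\R^d).
\]
For $n=1$, $|T\mu(z)|$ is a constant multiple of $|\int(z-\xi)^{-2}d\mu(\xi)|$.

\begin{definition}[Usual square function estimate]
The measure $\mu$ satisfies \emph{USFE} if
\[
\int_{\R^d\setminus E}|T(f\mu)(z)|^2\dist(z,E)\,dz\le C\|f\|_{L^2(\mu)}^2\qquad\text{for all }f\in L^2(\mu).
\]
\end{definition}

David and Semmes proved that an Ahlfors--David regular measure satisfies USFE exactly when it is uniformly rectifiable \cite[Theorem I.2.41]{DS93}. Jaye and Wang \cite{JW} recently took up the question of what survives without regularity. Write
\[
\delta_\mu(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad \delta^*_\mu(x)=\limsup_{r\to0}\delta_\mu(x,r),\qquad
\beta_E(x,r)=\inf_L\sup_{y\in E\cap B(x,3r)}\frac{\dist(y,L)}r,
\]
where $L$ always denotes an affine hyperplane. For $n=1$ and $0<\delta_\mu^*<\infty$ almost everywhere, they showed that USFE implies rectifiability in two cases. In the first, which is their main theorem, $\mu$ is \emph{weakly flat}: $\beta_E(x,r)\delta_\mu(x,r)\to0$ as $r\to0$ for $\mu$-a.e.\ $x$. In the second, $E$ lies on a locally two-sided NTA curve, and they deduce weak flatness.

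They also constructed an unrectifiable measure which satisfies USFE and the density condition \cite[Appendix C]{JW}, so some hypothesis on the support is needed. In that example, light segments are added until the blow-ups of $E$ fill the plane. We show that every counterexample has to involve such filling.

A \emph{blow-up} of $E$ at $x$ is a local Hausdorff limit of sets $(E-x)/r_k$ with $r_k\to0$.

\begin{definition}[Support conditions]
Let $x\in E$.
\begin{enumerate}
\item[(a)] $E$ is \emph{perforated} at $x$ if every blow-up of $E$ at $x$ has empty interior.
\item[(b)] $\mu$ is \emph{flat at some density} at $x$ if there is an open interval $I\subset(0,\infty)$, containing a limit point of $\delta_\mu(x,r)$ as $r\to0$, such that $\beta_E(x,r)\one_I(\delta_\mu(x,r))\to0$ as $r\to0$.
\end{enumerate}
\end{definition}

\begin{definition}[Nontangential finiteness]
For compact $K\subset E$ and $0<a<1$, let
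\[
\Gamma_a(K)=\{z\notin E:\ \dist(z,K)<1,\ \dist(z,E)\ge a\dist(z,K)\}.
\]
The square function of $\mu$ is \emph{nontangentially finite} if $\mu$-almost all of $E$ is covered by countably many compact sets $K\subset E$ such that $\cS(\mu;\Gamma_a(K))<\infty$ for every $a$.
\end{definition}

\begin{theorem}[Rectifiability]\label{thm:main}
Let $\mu$ be a finite Radon measure on $\R^{n+1}$ such that, for $\mu$-almost every $x$,
\begin{enumerate}
\item[(i)] $0<\delta_\mu^*(x)<\infty$, and
\item[(ii)] $E$ is perforated at $x$, or $\mu$ is flat at some density at $x$.
\end{enumerate}
Then $\mu$ is $n$-rectifiable if and only if its square function is nontangentially finite. In particular, $\mu$ is $n$-rectifiable if it satisfies USFE, or merely $\cS(\mu)<\infty$.
\end{theorem}

Weak flatness gives (b) with $I=(\delta_\mu^*(x)/2,\infty)$, and the corkscrew condition alone gives (a). So Theorem \ref{thm:main} contains both rectifiability theorems of \cite{JW}, extends them to all dimensions, and supplies a converse. Case (a) is new also in the plane. It involves neither flatness nor connectivity, and it allows blow-ups with infinitely many complementary components, such as Sierpi\'nski carpets.

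Behind case (a) is a quantitative statement. A closed set $K$ is \emph{$a$-porous} if every ball $B(z,s)$ contains a ball of radius $2as$ disjoint from $K$, and \emph{porous} if this holds for some $a>0$. Set
\[
\beta_\mu(x,r)^2=\inf_L\frac1{r^{n+2}}\int_{B(x,r)}\dist(y,L)^2\,d\mu(y),\qquad \cB_\mu(r)=\int\beta_\mu(x,r)^2\,d\mu(x),
\]
\[
\cG(\mu)=\sup_{r>0}\int\delta_\mu(x,r)\,d\mu(x)+\int_0^\infty\cB_\mu(r)\,\frac{dr}r .
\]

\begin{theorem}[Two-sided estimate]\label{thm:porous}
Every finite Radon measure on $\R^{n+1}$ satisfies $\cS(\mu)\le C(n)\,\cG(\mu)$. If $E$ is $a$-porous, then also $\cG(\mu)\le C(n,a)\,\cS(\mu)$.
\end{theorem}

\begin{corollary}[Porous case]\label{cor}
Suppose that $E$ is porous.
\begin{enumerate}
\item[(i)] If $\cS(\mu)<\infty$ and $\delta_\mu^*>0$ $\mu$-a.e., then $\mu$ is $n$-rectifiable.
\item[(ii)] USFE holds if and only if $\sup_{x,r}\delta_\mu(x,r)<\infty$ and $\int_0^\infty\cB_{f\mu}(r)\frac{dr}r\le C\|f\|_{L^2(\mu)}^2$ for all nonnegative $f\in L^2(\mu)$.
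\end{enumerate}
\end{corollary}

Ahlfors--David regular sets of dimension $n$ are porous. For them, testing (ii) on indicators of balls gives the Carleson condition which characterizes uniform rectifiability \cite{DS91}.

We rely on the following criterion. If $0<\delta_\mu^*<\infty$ $\mu$-a.e., then $\mu$ is $n$-rectifiable if and only if
\begin{equation}\label{eq:jones}
\int_0^1\beta_\mu(x,r)^2\,\frac{dr}r<\infty\qquad\text{for $\mu$-a.e. }x .
\end{equation}
Necessity is due to Tolsa \cite{To15} and sufficiency to Azzam and Tolsa \cite{AT}. Edelen, Naber and Valtorta proved sufficiency assuming only that $\delta^*_\mu(x)>0$ and $\liminf_{r\to0}\delta_\mu(x,r)<\infty$ a.e.; see \cite{ENV} and \cite[Theorem B]{To19}.

Theorem \ref{thm:porous} has relatives for the Cauchy transform \cite{AT} and for a square function of smoothly truncated Riesz kernels \cite{JNT}; see also \cite{MV}. Those results concern quantities which are cubic in $\mu$ and are evaluated on the support. The quantity $\cS(\mu)$ is quadratic and sees only the complement of the support.

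\subsection*{Outline of the proof}
We differentiate a smoothed version $I(r)$ of the mean density $\int\delta_\mu(x,r)\,d\mu(x)$. The aim is to show that $rI'(r)\gtrsim\cB_\mu(r)$, up to errors controlled by the square function.

Suppose first that the support is porous and the square function vanishes locally. We show that the Hessian of the potential is then a singular measure, so Alberti's rank-one theorem \cite{Alb} makes the potential convex. Convexity in this setting goes back to the Cauchy-flat measures of \cite{DS93}. For planar measures with finitely many complementary components, convexity of the potential is proved in \cite[Appendix B]{JW}. For a convex potential, the inequality we want is a form of the monotonicity formula for stationary varifolds \cite{All}. The idea of bounding $\beta$-numbers by the drop in a monotone quantity comes from Naber and Valtorta \cite{NV}.

Passing from the limit back to $\mu$ costs a small error at each location and scale. These errors can be absorbed only where $\mu$ is far from flat. Where $\mu$ is nearly flat we integrate by parts instead, which leaves only quadratic errors. A slowly varying cut-off joins the two regimes.

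Case (b) uses a stopping time of the kind found in \cite{DS91,Leg,JW}. We follow the jump of the gradient of the potential across the support, which records both the density and the normal. Dahlberg's area integral theorem \cite{Dah} then bounds the whole exceptional set at once.

\subsection*{Outline of the paper}
Section \ref{sec:main} states the Main Lemma and two propositions, and derives the results above from them. Sections \ref{sec:affine}--\ref{sec:conclusion} prove the Main Lemma. Section \ref{sec:upper} proves the upper bound for $\cS(\mu)$, and Section \ref{sec:blowup} treats case (b).

\section{Main Lemma}\label{sec:main}

Let $F=\nabla\Phi*\mu\in L^1_{\rm loc}$, let $u$ be a function with $\nabla u=F$, and let $D=\nabla^2u$ in the sense of distributions. Thus $\tr D=\mu$, and $D=T\mu$ off $E$. Fix a smooth radial $\varphi$ with $\int\varphi=1$ which is positive on the open unit ball and zero elsewhere. Put $\varphi_s=s^{-d}\varphi(\cdot/s)$ and $D_s=D*\varphi_s$. For $0<a<1$ define
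\[
h(z,s)=\min_{|y-z|\le s}|D_{as}(y)|,\qquad \cE_a(\mu)=\int_0^\infty\!\!\int_{\R^d}h(z,s)^2\,dz\,ds .
\]

\begin{lemma}[Main Lemma]\label{lem:main}
Every finite Radon measure on $\R^d$ satisfies $\cG(\mu)\le C(n,a)\,\cE_a(\mu)$.
\end{lemma}

\begin{proposition}\label{prop:upper}
Every finite Radon measure on $\R^d$ satisfies $\cS(\mu)\le C(n)\,\cG(\mu)$.
\end{proposition}

\begin{proposition}\label{prop:flat}
Suppose that $\delta^*_\mu<\infty$ $\mu$-a.e.\ and that the square function of $\mu$ is nontangentially finite. If $\mu$ is flat at some density at every point of a Borel set $A$ with $\mu(A)>0$, then some Lipschitz graph meets $A$ in positive $\mu$-measure.
\end{proposition}

We need two more lemmas in order to apply these statements.

\begin{lemma}\label{lem:por}
If $K$ is closed and $a$-porous, and $D\in L^2_{\rm loc}(K^c)$, then
\[
\cE_a(\mu)\le C(n,a)\int_{K^c}|D(w)|^2\dist(w,K)\,dw .
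\]
\end{lemma}

\begin{proof}
Choose $B(y,2as)\subset B(z,s)\setminus K$. Then
\[
h(z,s)^2\le|D_{as}(y)|^2\lesssim (as)^{-d}\int_{B(z,s)}|D(w)|^2\one_{\{\dist(w,K)\ge as\}}\,dw .
\]
Integrate in $z$ and then in $s$.
\end{proof}

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $0<a<1$, and let $K\subset E$ be compact with
\begin{equation}\label{eq:growth}
\mu(B(x,r))\le Mr^n\qquad(x\in K,\ r>0).
\end{equation}
Put $\rho=\dist(\cdot,K)$, and let $x^*$ denote a point of $K$ nearest to $x$. Define a finite, compactly supported measure by
\[
\nu=\mu|_K+f\,dz,\qquad f(z)=\int_{\{0<\rho\le2\}}\varphi_{a\rho(y)/4}(z-y)\,d\mu(y).
\]
Then, with constants depending on $n$, $a$, $M$ and $\mu(\R^d)$:
\begin{enumerate}
\item[(i)] $f\lesssim1/\rho$, and $\nu(B(x,r))\lesssim r^n$ for all $x$ and $r$;
\item[(ii)] if $r\ge\rho(x)/2$, then $\beta_\nu(x,r)^2\lesssim\beta_\mu(x^*,4r)^2+r^{-n-2}\int_{B(x^*,4r)}\rho^2\,d\mu$;
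\item[(iii)] on $\Gamma_a(K)$ we have $\dist(\cdot,\supp\nu)\ge\frac12\dist(\cdot,E)$ and $|T\nu-T\mu|\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mass at $y$ is moved only to points $z$ with $|z-y|\le\rho(y)/4\le\rho(z)/3$. Hence $f(z)\lesssim\rho(z)^{-d}\mu(B(z^*,2\rho(z)))\lesssim1/\rho(z)$, which gives the growth bound for $r<\rho(x)/2$. If $r\ge\rho(x)/2$, all the mass of $\nu$ in $B(x,r)$ comes from $B(x^*,4r)$. This gives (ii) and the rest of (i).

If $z\in\Gamma_a(K)$ and $y\in E$, then $a\rho(y)\le a\rho(z)+|z-y|\le2|z-y|$. This gives the distance bound in (iii). By the mean value property it also gives $T\nu(z)=T(\mu|_{\{\rho\le2\}})(z)$. The remaining mass is at distance at least $1$ from $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:porous} and Corollary \ref{cor}]
The theorem follows from Proposition \ref{prop:upper} and Lemmas \ref{lem:main} and \ref{lem:por} with $K=E$.

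If $\cG(\mu)<\infty$, then \eqref{eq:jones} holds, and the lower density is finite a.e.\ by Fatou's lemma. So (i) follows from the theorem of Edelen, Naber and Valtorta.

For $f\ge0$ we have $\supp(f\mu)\subset E$, so the same three statements give
\[
\cG(f\mu)\lesssim\int_{E^c}|T(f\mu)|^2\dist(z,E)\,dz\le\cS(f\mu)\lesssim\cG(f\mu).
\]
Thus USFE is equivalent to $\cG(f\mu)\lesssim\|f\|_{L^2(\mu)}^2$ for $f\ge0$. The first term of $\cG(f\mu)$ obeys this bound exactly when $\delta_\mu$ is bounded. Indeed, one direction follows by testing on indicators of balls, and the other from $2f(x)f(y)\le f(x)^2+f(y)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In this proof only the constants written $C_n$ are claimed to be purely dimensional.

\step{Necessity} Let $\mu$ be rectifiable. By \eqref{eq:jones}, almost all of $E$ is covered by countably many compact sets $K$ on which, for some $M$, both \eqref{eq:growth} and $\int_0^\infty\beta_\mu(x,r)^2\frac{dr}r\le M$ hold. Fix such a $K$ and any $a$, and form $\nu$. By Proposition \ref{prop:upper} and Lemma \ref{lem:smooth}(iii), it suffices to show $\cG(\nu)<\infty$.

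The first term of $\cG(\nu)$ is finite by Lemma \ref{lem:smooth}(i). For $r<\rho(x)/2$ we have $\beta_\nu(x,r)^2\lesssim r/\rho(x)$, which contributes a finite amount. For larger $r$ use Lemma \ref{lem:smooth}(ii). Its first term is handled by the choice of $K$. By Fubini, its second contributes at most
\[
\int_{K^c}\rho(y)^2\int_{\rho(y)/4}^\infty\frac{\nu(B(y,6r))}{r^{n+3}}\,dr\,d\mu(y)\lesssim\mu(\R^d).
\]

\step{Sufficiency} Finite upper density gives $\mu\ll\Hn$. Let $\eta\in(0,1/4)$ be a dimensional constant, fixed below. If $E$ is perforated at $x$, then for some $a\in(0,1/4)$,
\begin{equation}\label{eq:holes}
0<|z-x|<a\ \Longrightarrow\ B(z,\eta|z-x|)\setminus E\text{ contains a ball of radius }4a|z-x|.
\end{equation}
Otherwise some blow-up at $x$ would contain a ball of radius $\eta$. For fixed $a$ and $M$, conditions \eqref{eq:growth} and \eqref{eq:holes} define a closed set of points $x$. Off the union of these sets, Proposition \ref{prop:flat} and exhaustion show that $\mu$ is rectifiable. Note also that $\Gamma_a(K)$ increases with $K$. So it remains to show that $\mu|_K$ is rectifiable when $K$ is compact, \eqref{eq:growth} and \eqref{eq:holes} hold on $K$, and $\cS(\mu;\Gamma_a(K))<\infty$.

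The set $K$ is porous: at small scales by \eqref{eq:holes}, and then at all scales because it is bounded. Form $\nu$, and from now on let $D$ be the Hessian of its potential. We claim that
\begin{equation}\label{eq:claim}
\int_{K^c}|D|^2\rho\,dz<\infty .
\end{equation}
Given this, Lemmas \ref{lem:main} and \ref{lem:por} yield $\cG(\nu)<\infty$. Since $\mu|_K\le\nu$, the measure $\mu|_K$ satisfies \eqref{eq:jones}. It has the same upper density as $\mu$ at $\mu$-a.e.\ point of $K$, so it is rectifiable.

To prove \eqref{eq:claim}, let $z\notin K$, $r=\rho(z)$ and $B=B(z,r/2)$. Write $D=D'+D''$, where $D'$ is generated by $f\one_B$. By Plancherel $\|D'\|_2=\|f\one_B\|_2$, and $D''$ is harmonic in $B$. In particular $D\in L^2_{\rm loc}(K^c)$, and
\begin{equation}\label{eq:crude}
\fint_{B(z,r/4)}|D|^2\lesssim r^{-2d}\qquad(r\le1).
\end{equation}
As $|D(z)|\lesssim|z|^{-d}$ near infinity, $\int_{\{\rho\ge a/2\}}|D|^2\rho<\infty$.

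Now let $r<a$. By \eqref{eq:holes}, $B(z,\eta r)\cap\Gamma_a(K)$ contains a ball of radius $ar$. The oscillation of $D''$ on $B(z,\eta r)$ is at most $C_n\eta(\fint_B|D''|^2)^{1/2}$. Therefore
\[
\fint_{B(z,\eta r)}|D|^2\le C_n\eta^2\fint_B|D|^2+C\fint_Bq,\qquad q=f^2+|D|^2\one_{\Gamma_a(K)} .
\]
Here $\int q\rho<\infty$, by Lemma \ref{lem:smooth} and the finiteness of $\cS(\mu;\Gamma_a(K))$. Multiply by the weight $w_\tau=\rho\min(1,\rho/\tau)^{2d}$ at $z$, and integrate over $\{0<\rho<a\}$. The weight varies only by a dimensional factor on $B$, so Fubini gives
\[
\int_{\{0<\rho<a/2\}}|D|^2w_\tau\le C_n\eta^2\int_{\{0<\rho<2a\}}|D|^2w_\tau+C\int q\rho .
\]
These integrals are finite by \eqref{eq:crude}. Fix $\eta$ with $C_n\eta^2\le1/2$, absorb, and let $\tau\to0$ to get \eqref{eq:claim}.
\end{proof}

\subsection*{Outline of proof of Main Lemma}
The rescaled measure $\mu^r(A)=r^{-n}\mu(rA)$ has field $F(r\,\cdot)$, so it is enough to prove a differential inequality at scale $1$. Section \ref{sec:affine} shows that $h$ and the mass control the distance from $u$ to affine functions. Section \ref{sec:comparison} uses this on balls to compare $u$ with a convex function, and on half-balls to compare $\mu$ with a flat measure. Section \ref{sec:conclusion} combines the two comparisons. In these three sections we assume $\cE_a(\mu)<\infty$, and constants may depend on $n$ and $a$.

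\section{Affine Approximation of the Potential}\label{sec:affine}

For $U\subset\R^d$ put
\[
H(U)^2=\int_0^1\!\!\int_Uh(y,s)^2\,s\,dy\,ds .
\]

\begin{lemma}\label{lem:affine}
Let $U$ be an open ball or half-ball of radius between $1$ and $200d$, and let $\rho=\dist(\cdot,U^c)$. There is an affine function $\ell$ with
\[
\int_U|u-\ell|\,dy\lesssim\int_U\rho^2\,d\mu+H(U).
\]
\end{lemma}

\begin{proof}
Write $\osc(z,s)=s^{-d-1}\inf_c\int_{B(z,s)}|F-c|$. We first show that, for $A\ge4$ and $s\le t$,
\begin{align}
\osc(z,s)&\le C_n\bigl(h(z,s)+(as)^{-d}\mu(B(z,As))+A^{-1}\osc(z,As)\bigr),\label{eq:osc1}\\
\osc(z,t)&\le C_n\fint_{B(z,t)}\osc(w,s)\,dw.\label{eq:osc2}
\end{align}
Let $m=\mu(B(z,As))$ and $F=F_1+F_2$, where $F_1$ is the field of $\mu|_{B(z,As)}$. The integral of $|F_1|$ over any ball of radius $t$ is at most $C_ntm$. The field $F_2$ is harmonic in $B(z,As)$, so on $B(z,2s)$
\[
|\nabla^2F_2|\le C_n(As)^{-1}\bigl(\osc(z,As)+(As)^{-d}m\bigr).
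\]
At a point $y$ attaining $h(z,s)$, the mean value property gives
\[
|\nabla F_2(y)|=|D_{as}(y)-F_1*\nabla\varphi_{as}(y)|\le h(z,s)+C_n(as)^{-d}m .
\]
These two estimates bound $\nabla F_2$ on $B(z,s)$, and \eqref{eq:osc1} follows.

For \eqref{eq:osc2}, let $\bar F=F*\varphi_{s/2}$. Then $|\nabla\bar F(w)|\le C_n\osc(w,s)$ and $\int_{B(w,s/2)}|F-\bar F|\le2s^{d+1}\osc(w,s)$. Integrate the second bound over $w\in B(z,t)$, and apply Poincar\'e's inequality to $\bar F$.

For $\kappa\le1/2$ set $N(\kappa)=\int_U\rho(y)^2\osc(y,\kappa\rho(y))\,dy$. This is finite, since $N(\kappa)\lesssim_\kappa\int_U\rho|F|$. Apply \eqref{eq:osc2} at $y$ with $t=\rho(y)/2$ and $s=\kappa\rho(y)/2$. Since $s\le\kappa\rho(w)\le3s$ on $B(y,t)$, Fubini gives $N(1/2)\le C_nN(\kappa)$. Then \eqref{eq:osc1} with $A=1/(2\kappa)$ gives, for $\kappa\le1/8$,
\[
N(1/2)\le C_n\int_U\rho^2h(y,\kappa\rho)\,dy+C_{a,\kappa}\int_U\rho^2\,d\mu+C_n\kappa N(1/2).
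\]
Fix $\kappa_0=\kappa_0(n)\le1/(200d)$ so that the last term can be absorbed for $\kappa\le\kappa_0$. Averaging over $\kappa\in[\kappa_0/2,\kappa_0]$ and using Cauchy--Schwarz, we get
\[
N(1/2)\lesssim\int_U\int_0^1h(y,s)\,s\,ds\,dy+\int_U\rho^2\,d\mu\lesssim H(U)+\int_U\rho^2\,d\mu .
\]

We finish with the usual chaining argument. Take Whitney cubes $W$ of $U$, so small that $B(y,\rho(y)/2)$ contains $W$ and its neighbours whenever $y\in W$. Let $l_W$ be the side length of $W$ and $F_W$ the mean of $F$ on $W$. For each neighbour $W'$,
\[
l_W\int_W|F-F_W|+l_W^{d+1}|F_W-F_{W'}|\lesssim\int_W\rho^2\osc(y,\rho/2)\,dy .
\]
Join each cube to a central cube $W_0$ by the cubes along a segment. Since $\rho$ is concave on $U$, the cubes $V$ whose chain passes through $W$ lie in $CW$, and so $\sum_Vl_V^{d+1}\lesssim l_W^{d+1}$. Summing gives $\int_U\rho|F-F_{W_0}|\lesssim N(1/2)$. The same chains and Poincar\'e's inequality give
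\[
\inf_c\int_U|u(y)-F_{W_0}\cdot y-c|\,dy\lesssim\int_U\rho|F-F_{W_0}|.\qedhere
\]
\end{proof}

\section{Comparison Estimates}\label{sec:comparison}

\subsection{Preliminaries}
Fix a smooth radial $\omega$ with $\one_{B(0,6d)}\le\omega\le\one_{B(0,7d)}$. Let $k$ and $\Psi$ be the compactly supported radial functions with
\begin{equation}\label{eq:kernels}
\nabla k(v)=-\omega(v)v,\qquad\nabla\Psi(v)=-k(v)v .
\end{equation}
They are smooth and nonnegative, and $k\gtrsim1$ on $B(0,1)$. Put $\psi(v)=\omega(v)|v|^2-nk(v)$ and
\begin{equation}\label{eq:I}
I(r)=\frac1{r^n}\iint k\Bigl(\frac{x-y}r\Bigr)d\mu(x)\,d\mu(y),\qquad\text{so that}\qquad I'(1)=\int\psi*\mu\,d\mu .
\end{equation}
We have $\nabla^2\Psi=\omega\,v\otimes v-k\,\mathrm{Id}$. So for every unit vector $e$, with $P=\mathrm{Id}-e\otimes e$,
\begin{equation}\label{eq:identity}
\psi(v)=\tr\bigl(P\nabla^2\Psi(v)\bigr)+\omega(v)(v\cdot e)^2 .
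\end{equation}

For $j\in\Z^d$ let $S_j=B(j,3d)$ and $B_j=B(j,20d)$. Take a smooth partition of unity $\chi_j=\chi_0(\cdot-j)\ge0$ with $\supp\chi_j\subset S_j$ and $\chi_j\gtrsim1$ on $B(j,2d)$. Define
\begin{gather*}
m_j=\mu(B_j),\qquad b_j=\inf_L\int_{10B_j}\dist(y,L)^2\,d\mu,\qquad H_j=H(10B_j),\qquad X_j=b_j+H_j,\\
G_j=\Bigl(\int\chi_j\,d\mu\Bigr)\inf_L\int\chi_j(x)\dist(x,L)^2\,d\mu(x).
\end{gather*}
Then $\sum_jG_j\gtrsim\cB_\mu(1)$. For any Borel field of unit vectors $e(y)$,
\begin{equation}\label{eq:gain}
\iint\chi_j(x)\,\omega(x-y)\bigl((x-y)\cdot e(y)\bigr)^2\,d\mu(x)\,d\mu(y)\ge G_j .
\end{equation}
Indeed, $\omega(x-y)\ge\chi_j(y)$ for $x\in S_j$, and $y+e(y)^\perp$ competes in the infimum defining $G_j$.

\subsection{Comparing $u$ to a convex function}

\begin{lemma}\label{lem:convex}
For every $\eps'>0$ there is $C_{\eps'}$ such that $\int\chi_j\,\psi*\mu\,d\mu\ge G_j-\eps'm_j^2-C_{\eps'}H_j^2$.
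\end{lemma}

\begin{proof}
We may take $j=0$. Write $B=B_0$. All terms are homogeneous of degree two in $\mu$. So if the lemma fails, there are measures $\mu_i$ with $\mu_i(B)=1$, $H_{\mu_i}(B)\to0$, and
\[
\int\chi_0\,\psi*\mu_i\,d\mu_i\le G_0(\mu_i)-\eps'.
\]
By Lemma \ref{lem:affine}, their potentials are bounded in $L^1(B)$ after subtracting affine functions. They are subharmonic, so a subsequence converges in $L^1_{\rm loc}(B)$ to some $u$, and $\mu_i\to\nu:=\Delta u$ weakly in $B$. Since $G_0$ is upper semicontinuous,
\begin{equation}\label{eq:contra}
\int\chi_0\,\psi*\nu\,d\nu\le G_0(\nu)-\eps'.
\end{equation}
Let $D$ and $h$ now refer to this limit $u$. Where $s<1$ and $\overline B(z,2s)\subset B$, the function $h(z,s)$ is continuous and is the pointwise limit of $h_{\mu_i}(z,s)$. By Fatou's lemma it vanishes there. So for each such $(z,s)$ there is $y\in\overline B(z,s)$ with $D_{as}(y)=0$. This has two consequences.

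First, taking the trace gives $\nu(B(y,as))=0$. Hence $\supp\nu$ has no Lebesgue density point in $B$, and $\nu$ is singular.

Second, in $B$ the function $u$ is the potential of $\nu$ plus a harmonic function. The kernel $\nabla^2\Phi*\varphi_t$ equals $\nabla^2\Phi$ outside $B(0,t)$ and is $O(t^{-d})$ everywhere. Therefore
\[
|D_s(z)|=|D_s(z)-D_{as}(y)|\lesssim\int\frac{s\,d\nu(w)}{(s+|z-w|)^{d+1}}+O(s),
\]
locally uniformly in $z\in B$. Letting $s\to0$ shows that $D$ is a measure with $|D|\lesssim\nu$.

Thus $\nabla u\in BV_{\rm loc}(B)$ and $D=Q\nu$, with $Q$ bounded, symmetric and of trace one. Alberti's theorem \cite{Alb} says that the singular part of the derivative of a $BV$ map has a density of rank one almost everywhere with respect to its total variation. Hence $Q(y)=e(y)\otimes e(y)$ for a unit vector $e(y)$, $\nu$-a.e. For $x\in S_0$, integration by parts gives
\[
\int\tr\bigl((\mathrm{Id}-Q(y))\nabla^2\Psi(x-y)\bigr)d\nu(y)=\langle\Delta u,\Delta\Psi(x-\cdot)\rangle-\langle\nabla^2u,\nabla^2\Psi(x-\cdot)\rangle=0 .
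\]
Now \eqref{eq:identity} and \eqref{eq:gain} contradict \eqref{eq:contra}.
\end{proof}

\subsection{Comparing $\mu$ to a flat measure}

\begin{lemma}\label{lem:flat}
There is $\eps_0>0$ such that, if $X_j<\eps_0m_j$, then there are $\theta_j>0$ and a hyperplane $\Pi_j$ meeting $3B_j$ with $\mu(5B_j)\lesssim\theta_j\lesssim\mu(10B_j)$ and
\begin{gather}
\Bigl|\int f\,d\mu-\theta_j\int_{\Pi_j}f\,d\Hn\Bigr|\lesssim X_j\|f\|_{C^2}\qquad(f\in C_c^2(6B_j)),\label{eq:alpha}\\
\int_{B_j}\dist(x,\Pi_j)\,d\mu\lesssim\sqrt{\theta_jb_j}+X_j.\label{eq:height}
\end{gather}
\end{lemma}

\begin{proof}
Drop the index $j$. A hyperplane $L$ attaining $b$ meets $2B$, because $b<\eps_0m$. Choose coordinates with $L=\{y_d=0\}$ and $0\in2B$, and let $B'=B(0,160d)$. Then $6B\subset B'\subset10B$. Apply Lemma \ref{lem:affine} to the two halves of $B'\setminus L$. After subtracting an affine function from $u$, we find an affine $\lambda$ with
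\begin{equation}\label{eq:twoaffine}
\|u-\lambda\one_{\{y_d>0\}}\|_{L^1(B')}\lesssim X .
\end{equation}
For compactly supported $f$, Green's formula reads
\begin{equation}\label{eq:green}
\int_{\{y_d>0\}}\lambda\,\Delta f\,dy=\int_L(f\,\partial_d\lambda-\lambda\,\partial_df)\,d\Hn .
\end{equation}
If $f\in C_c^2(B')$, this differs from $\int f\,d\mu$ by $O(X\|f\|_{C^2})$.

Let $\zeta$ be a radial cut-off supported in $B'$ and equal to $1$ on $B(0,140d)\supset5B$. Take $f=\zeta$. Since $\partial_d\zeta=0$ on $L$ and $X<\eps_0\int\zeta\,d\mu$, we get $\partial_d\lambda\approx\int\zeta\,d\mu$. Next take $f=y_d\zeta$ and $f=y_iy_d\zeta$ for $i\le n$. By Cauchy--Schwarz,
\[
\sup_{L\cap B'}|\lambda|\lesssim t:=\sqrt{b\,\partial_d\lambda}+X\lesssim\sqrt{\eps_0}\,\partial_d\lambda .
\]
Put $\theta=|\nabla\lambda|\approx\partial_d\lambda$ and $\Pi=\{\lambda=0\}$. In $B'$, the hyperplanes $\Pi$ and $L$ are within $Ct/\theta$ of each other. So $\Pi$ meets $3B$ and \eqref{eq:height} holds. Moreover, $\lambda\one_{\{y_d>0\}}$ and $\max(\lambda,0)$ differ in $L^1(B')$ by $O(t^2/\theta)=O(X)$. Since $\Delta\max(\lambda,0)=\theta\Hn|_\Pi$, \eqref{eq:alpha} follows from \eqref{eq:twoaffine}.
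\end{proof}

\section{Conclusion of the Proof of the Main Lemma}\label{sec:conclusion}

\begin{lemma}\label{lem:onescale}
There are $c,C>0$ such that
\[
I'(1)\ge c\,\cB_\mu(1)-\frac c2\int_1^\infty\cB_\mu(t)\frac{dt}{t^2}-C\,H(\R^d)^2 .
\]
\end{lemma}

\begin{proof}
For a sequence $(t_j)$ write $\tilde t_j=\sum_ie^{-|i-j|}t_i$. Call $i$ and $j$ \emph{neighbours} if $S_i\cap S_j\ne\emptyset$. In that case $\tilde X_i\approx\tilde X_j$. Put
\[
\Lambda=\sum_j\mu(10B_j)\tilde b_j,\qquad \mathsf H=\sum_j\tilde H_j^2\lesssim H(\R^d)^2 .
\]
For $x\in10B_j$ and $t\ge t_0:=400d+|i-j|$, we have $b_i\le t^{n+2}\beta_\mu(x,t)^2$. Average over $t\in[t_0,2t_0]$, sum in $i$, and integrate in $x$. This gives
\begin{equation}\label{eq:Lambda}
\Lambda\lesssim\int_1^\infty\cB_\mu(t)\frac{dt}{t^2}.
\end{equation}

\step{The cut-off} Let $\eps<\eps_0$ be small. Let $\gamma(t)$ equal $1$ for $t\le\eps^2$, equal $0$ for $t\ge\eps$, and be affine in $\log t$ in between. Set $c_j=\gamma(\tilde X_j/m_j)$, with $c_j=0$ if $m_j=0$. Let
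\[
\mathcal F=\{j:c_j>0\},\qquad \mathcal N=\{j:m_j\le C_0\eps^{-2}\tilde X_j\},
\]
where $C_0$ is a large constant. Then $\mathcal N$ contains every $j$ with $c_j<1$. On $\mathcal F$ we have $\tilde b_j<\eps m_j$. On $\mathcal N$ we have $m_j^2\lesssim_\eps m_j\tilde b_j+\tilde H_j^2$. Hence
\begin{equation}\label{eq:sums}
\sum_{\mathcal F}\tilde X_j^2\lesssim\eps\Lambda+\mathsf H,\qquad\sum_{\mathcal N}m_j^2\le C_\eps(\Lambda+\mathsf H).
\end{equation}

\step{The non-flat part} By Lemma \ref{lem:convex} and \eqref{eq:sums},
\begin{equation}\label{eq:partone}
\sum_j(1-c_j)\int\chi_j\,\psi*\mu\,d\mu\ge\sum_j(1-c_j)G_j-C_\eps\eps'\Lambda-C_{\eps,\eps'}\mathsf H .
\end{equation}

\step{The flat part} Lemma \ref{lem:flat} applies to each $j\in\mathcal F$. Let $P_j$ be the orthogonal projection onto the linear hyperplane parallel to $\Pi_j$, and let $g=\Psi*\mu$. The function $\Psi*\Hn|_{\Pi_j}$ is a smooth even function of the signed distance to $\Pi_j$. So \eqref{eq:alpha} gives $|\nabla g|\lesssim X_j+\theta_j\dist(\cdot,\Pi_j)$ on $S_j$, and with \eqref{eq:height} we obtain
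\begin{equation}\label{eq:g}
\|P_j\nabla g\|_{C^3(S_j)}\lesssim X_j,\qquad\int_{S_j}|\nabla g|\,d\mu\lesssim\theta_j\bigl(\sqrt{\theta_jb_j}+X_j\bigr).
\end{equation}
By \eqref{eq:identity} and \eqref{eq:gain},
\[
\int\chi_j\,\psi*\mu\,d\mu\ge G_j+\int\dv(\chi_jP_j\nabla g)\,d\mu-\int\nabla\chi_j\cdot P_j\nabla g\,d\mu .
\]
The divergence has $C^2$ norm $O(X_j)$ and integral zero over $\Pi_j$. By \eqref{eq:alpha}, its $\mu$-integral is $O(X_j^2)$. Therefore
\begin{equation}\label{eq:parttwo}
\sum_jc_j\int\chi_j\,\psi*\mu\,d\mu\ge\sum_jc_jG_j-C(\eps\Lambda+\mathsf H)-\int|W|\,d\mu,\qquad W=\sum_{i\in\mathcal F}c_i\nabla\chi_i\cdot P_i\nabla g .
\end{equation}

\step{The term $W$} It vanishes outside $\bigcup_{j\in\mathcal F}S_j$. Since $\sum_i\nabla\chi_i=0$, on such an $S_j$ we can write
\begin{equation}\label{eq:W}
W=\sum_{i\in\mathcal F}c_i\nabla\chi_i\cdot(P_i-P_j)\nabla g+\sum_i(c_i-c_j)\nabla\chi_i\cdot P_j\nabla g .
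\end{equation}
Only neighbours of $j$ contribute, and for these $5B_j\subset6B_i$.

Consider the first sum. Let $f$ be the signed distance to $\Pi_j$, multiplied by a unit bump centred at a point of $\Pi_j\cap3B_j$. The integral of $P_i\nabla f$ over $\Pi_i$ is zero, while its integral over $\Pi_j$ has size comparable to $|P_i-P_j|$. Applying \eqref{eq:alpha} for both $i$ and $j$ gives $\theta_j|P_i-P_j|\lesssim\tilde X_j$. By \eqref{eq:g} and \eqref{eq:sums}, the first sum contributes to $\int|W|\,d\mu$ at most a constant times
\[
\sum_{\mathcal F}\tilde X_j\bigl(\sqrt{\theta_jb_j}+X_j\bigr)\lesssim\sum_{\mathcal F}\bigl(\eps^{1/2}\theta_jb_j+\eps^{-1/2}\tilde X_j^2\bigr)\lesssim\eps^{1/2}\Lambda+C_\eps\mathsf H .
\]

A term of the second sum contributes at most $C|c_i-c_j|X_j\mu(S_j)$. If $\Pi_j$ misses $B(j,4d)$, then $\mu(S_j)\lesssim X_j$ by \eqref{eq:alpha}, and the contribution is $O(X_j^2)$. Otherwise \eqref{eq:alpha} gives $m_i\approx\theta_j\approx m_j$. Then $|c_i-c_j|\lesssim1/|\log\eps|$, and $c_i=c_j=1$ unless $j\in\mathcal N$, provided $C_0$ is large. The contribution is thus at most a constant times
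\[
\frac{m_jb_j}{|\log\eps|}+\one_{\mathcal N}(j)\,m_jH_j\le\frac{m_jb_j}{|\log\eps|}+\eps'\one_{\mathcal N}(j)\,m_j^2+\frac{H_j^2}{\eps'} .
\]

Adding \eqref{eq:partone} and \eqref{eq:parttwo}, and using \eqref{eq:sums} again, we arrive at
\[
I'(1)\ge\sum_jG_j-C\Bigl(\eps^{1/2}+\frac1{|\log\eps|}+C_\eps\eps'\Bigr)\Lambda-C_{\eps,\eps'}\mathsf H .
\]
Recall that $\sum_jG_j\gtrsim\cB_\mu(1)$. Choose $\eps$ small, then $\eps'$ small, and use \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We have $h_{\mu^r}(z,s)=r\,h(rz,rs)$. So Lemma \ref{lem:onescale}, applied to $\mu^r$, reads
\[
rI'(r)\ge c\,\cB_\mu(r)-\frac c2\int_1^\infty\cB_\mu(tr)\frac{dt}{t^2}-C\int_0^r\!\!\int h(z,s)^2\,\frac sr\,dz\,ds .
\]
Integrate over $(\tau,\infty)$ against $dr/r$. Both $I(r)$ and $\cB_\mu(r)$ are $O(r^{-n})$, so the terms involving $\cB_\mu$ are finite and
\[
I(\tau)+\frac c2\int_\tau^\infty\cB_\mu(r)\frac{dr}r\le C\,\cE_a(\mu).
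\]
Since $I(\tau)\gtrsim\int\delta_\mu(x,\tau)\,d\mu$ and $\tau>0$ is arbitrary, the lemma follows.
\end{proof}

\section{Upper Bound for the Usual Square Function}\label{sec:upper}

We now prove Proposition \ref{prop:upper} by using \eqref{eq:identity} in the opposite direction. Constants in this section are dimensional unless marked otherwise.

Let $p=d+3$, and let $\|\cdot\|$ be the norm of the Sobolev space $W^{-p,2}(\R^d)$. Fix a smooth $\zeta$ with $\one_{B(0,4)}\le\zeta\le\one_{B(0,5)}$, and put $\zeta_z=\zeta(\cdot-z)$. Write $e_L$ for a unit normal to $L$ and $P_L=\mathrm{Id}-e_L\otimes e_L$. Define
\[
Y_\mu(z)=\inf_L\Bigl(\|\zeta_zP_L\nabla\mu\|+\int\zeta_z\dist(\cdot,L)\,d\mu\Bigr),\qquad Y(z,r)=\frac1rY_{\mu^r}(z/r).
\]
For any two hyperplanes,
\begin{equation}\label{eq:angle}
\mu(B(z,3))\,|P_L-P_{L'}|\lesssim\int_{B(z,4)}\dist(\cdot,L)\,d\mu+\|\zeta_zP_{L'}\nabla\mu\| .
\end{equation}
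This is trivial if $\dist(z,L)>4$. Otherwise take a cut-off $\one_{B(z,3)}\le\phi\le\one_{B(z,4)}$, and let $f$ be $\phi$ times the signed distance to $L$. Then $\int\nabla f\,d\mu=e_L\int\phi\,d\mu+O(\int_{B(z,4)}\dist(\cdot,L)\,d\mu)$. Applying $P_{L'}$ gives \eqref{eq:angle}.

\begin{lemma}\label{lem:SY}
We have $\cS(\mu)\lesssim\int_0^\infty\!\int Y(z,r)^2\,dz\,dr$.
\end{lemma}

\begin{proof}
Fix $z\notin E$ and $s<\dist(z,E)$. For $r=2^is$, $i\ge0$, let $e_r$ be normal to a hyperplane attaining $Y(z,r)$ up to an error $2^{-i}\eps$. Set $Z_r=D_r(z)-(\tr D_r(z))\,e_r\otimes e_r$. Then $Z_s=T\mu(z)$, and $Z_r\to0$ as $r\to\infty$. We claim that
\[
|Z_r-Z_{2r}|\lesssim Y(z,r)+Y(z,2r)+2^{-i}\eps .
\]
Rescale so that $r=1$. The function $\Psi_0=\Phi*(\varphi_1-\varphi_2)$ is smooth and vanishes outside $B(0,2)$. With $A=D_1(z)-D_2(z)=\nabla^2\Psi_0*\mu(z)$, we have
\[
Z_1-Z_2=\bigl(A-(\tr A)\,e_1\otimes e_1\bigr)+\varphi_2*\mu(z)\,(e_2\otimes e_2-e_1\otimes e_1).
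\]
Let $P=\mathrm{Id}-e_1\otimes e_1$. As $A$ is symmetric, the first term is $\lesssim|PA|\lesssim\|\zeta_zP\nabla\mu\|$. The second is bounded by \eqref{eq:angle}. This proves the claim.

Summing and letting $\eps\to0$ gives $|T\mu(z)|\lesssim\sum_{i\ge0}Y(z,2^is)$. Take norms in $L^2(dz\,ds)$ over the set $\{s<\dist(z,E)\}$. The $i$-th term gains a factor $2^{-i/2}$.
\end{proof}

We need a different kernel. Let $\Psi$ now be the product of $\varphi_{1/2}*\varphi_{1/2}$ and the Bessel kernel of order $2p$. It is radial and $C^4$, it vanishes outside $B(0,1)$, and $\widehat\Psi(\xi)\approx(1+|\xi|^2)^{-p}$. Thus $\langle V,\Psi*V'\rangle$ is an inner product equivalent to that of $W^{-p,2}$. Define $k,\omega,\psi,I$ from $\Psi$ as in \eqref{eq:kernels} and \eqref{eq:I}. The functions $k$ and $\omega$ are continuous, \eqref{eq:identity} still holds, and $|I(r)|\lesssim\int\delta_\mu(x,r)\,d\mu$.

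\begin{lemma}\label{lem:reverse}
There are $c,C,R>0$ such that $I'(1)+c\int Y_\mu(z)^2\,dz\le C\,\cB_\mu(4dR)$.
\end{lemma}

\begin{proof}
Let $R$ be large, and write $\cB=\cB_\mu(4dR)$. Take $\xi\in C_c^\infty(B(0,d))$ such that the functions $\xi_j=\xi(\cdot/R-j)$, $j\in\Z^d$, satisfy $\sum_j\xi_j^2=1$. Let $L_j$ minimize $\int_{B(Rj,2dR)}\dist(\cdot,L)^2d\mu$. Put
\[
P_j=P_{L_j},\qquad V_j=P_j\nabla\mu,\qquad\mathcal V=\sum_j\|\xi_jV_j\|^2<\infty .
\]
The set $J(z)=\{j:|z-Rj|<dR+5\}$ has boundedly many elements. Choose $j(z)\in J(z)$ measurably with $|\xi_{j(z)}|\gtrsim1$ on $B(z,6)$, and set
\[
w(z)=\|\zeta_zV_{j(z)}\|+\sum_{j\in J(z)}\int\zeta_z\dist(\cdot,L_j)\,d\mu\ \ge Y_\mu(z).
\]
We have $\|\zeta_zV_{j(z)}\|\lesssim\|\zeta_z\xi_{j(z)}V_{j(z)}\|$, and Plancherel gives $\int\|\zeta_zV\|^2dz\lesssim\|V\|^2$ for every $V$. With Cauchy--Schwarz for the sum, this yields
\begin{equation}\label{eq:w}
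\int w^2\,dz\le C\mathcal V+C_R\cB .
\end{equation}
By \eqref{eq:angle}, for $j\in J(z)$,
\begin{equation}\label{eq:w2}
\mu(B(z,3))\,|P_j-P_{j(z)}|\lesssim w(z),\quad\text{and hence}\quad\|\phi V_j\|\lesssim\|\phi\|_{C^p}\,w(z)\ \text{ for }\phi\in C_c^\infty(B(z,3)).
\end{equation}

Let $g=\Psi*\mu$. Insert $\sum_j\xi_j(x)^2=1$ in \eqref{eq:I}, and use \eqref{eq:identity} with $e=e_{L_j}$. The terms containing $\omega$ add up to at most $C_R\cB$, because $|(x-y)\cdot e_L|\le\dist(x,L)+\dist(y,L)$. Integrating the others by parts gives
\begin{equation}\label{eq:rev}
I'(1)\le C_R\cB-\sum_j\langle\xi_jV_j,\Psi*(\xi_jV_j)\rangle+|T_1|+|T_2|,
\end{equation}
where
\[
T_1=\sum_j\bigl\langle\xi_jV_j,\ \xi_j(\Psi*V_j)-\Psi*(\xi_jV_j)\bigr\rangle,\qquad T_2=\int\sum_j\nabla(\xi_j^2)\cdot P_j\nabla g\,d\mu .
\]
We localize both errors by inserting $1=\int\varphi(x-z)\,dz$.

In $T_1$, for fixed $z$, only the restriction of $V_j$ to a neighbourhood of $\overline B(z,2)$ matters. In the commutator we may replace $\xi_j$ by $\xi_j-\xi_j(z)$, whose $C^p$ norm on $B(z,3)$ is $O(1/R)$. So \eqref{eq:w2} gives $|T_1|\lesssim R^{-1}\int w^2$.

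In $T_2$, for fixed $z$, we may replace $P_j$ by $P_j-P_{j(z)}$, since $\sum_j\nabla(\xi_j^2)=0$. On $B(z,1)$ we have $|P_{j(z)}\nabla g|=|\Psi*V_{j(z)}|\lesssim w(z)$. The normal component of $\nabla g(x)$ is $-\int k(x-y)\,(x-y)\cdot e_{L_{j(z)}}\,d\mu(y)$. Together these give $\int_{B(z,1)}|\nabla g|\,d\mu\lesssim\mu(B(z,2))\,w(z)$. By \eqref{eq:w2}, $|T_2|\lesssim R^{-1}\int w^2$.

Now \eqref{eq:w} and \eqref{eq:rev} give $I'(1)\le C_R\cB-(c-C/R)\mathcal V$. Fix $R$ large and use \eqref{eq:w} once more.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Applied to $\mu^r$, Lemma \ref{lem:reverse} reads
\[
I'(r)+c\int Y(z,r)^2\,dz\le\frac Cr\,\cB_\mu(4dRr).
\]
Integrating over $(\tau,\infty)$ gives $c\int_\tau^\infty\!\int Y^2\le I(\tau)+C\cG(\mu)\lesssim\cG(\mu)$. Let $\tau\to0$ and apply Lemma \ref{lem:SY}.
\end{proof}

\section{Blow-up and Construction of a Lipschitz Graph}\label{sec:blowup}

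It remains to prove Proposition \ref{prop:flat}. We use Dahlberg's theorem \cite{Dah} in the following form. Let $\Omega$ be a bounded Lipschitz domain, $z_0\in\Omega$, and $v$ harmonic in $\Omega$. Put $N(\xi)=\sup\{|v(z)-v(z_0)|:z\in\Omega,\ |z-\xi|<2\dist(z,\partial\Omega)\}$. Then
\begin{equation}\label{eq:dahlberg}
\int_{\partial\Omega}N^2\,d\Hn\le C\int_\Omega|\nabla v|^2\dist(z,\partial\Omega)\,dz,
\end{equation}
where $C$ depends only on $n$, the Lipschitz character of $\Omega$, and $\dist(z_0,\partial\Omega)/\operatorname{diam}\Omega$.

\subsection{Uniformization and blow-up}
By a countable decomposition of $A$, we find $\theta>0$, $\tau\in(0,1/100)$ and a compact $K\subset A$ with $\mu(K)>0$ as follows. Condition \eqref{eq:growth} holds, and $\sigma=\cS(\mu;\,\cdot\cap\Gamma_{1/8}(K))$ is a finite measure. For each $x\in K$ there are arbitrarily small $r$ with $|\delta_\mu(x,r)-\theta|<\tau\theta$. Finally, $\beta_E(x,r)\to0$ as $r\to0$ through radii with
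\[
|\delta_\mu(x,r)-\theta|\le10\tau\theta .
\]
Call a pair $(x,r)$ \emph{admissible} if $x\in K$ and this inequality holds.

Since $\sigma(K)=0$, the standard upper density theorem gives $r^{-n}\sigma(B(x,r))\to0$ for $\Hn$-a.e.\ $x\in K$, and so for $\mu$-a.e.\ $x\in K$ (compare \cite[Lemma 2.2]{JW}). Keep $\sigma$ fixed and shrink $K$, using Egorov's theorem, so that both limits are uniform on $K$. Below, $o(1)$ refers to $r\to0$ and is uniform over admissible pairs. Let $v_n$ be the volume of the unit ball in $\R^n$.

\begin{lemma}\label{lem:blowup}
For each admissible $(x,r)$ there is a unit vector $e$ such that:
\begin{enumerate}
\item[(i)] $E\cap B(x,3r)$ is within $o(r)$ of $x+e^\perp$, and $(x+e^\perp)\cap B(x,2r)$ is within $o(r)$ of $E$;
\item[(ii)] $\delta_\mu(y,r')=\delta_\mu(x,r)+o(1)$ for $y\in E\cap B(x,r)$ and $r/100\le r'\le r$;
\item[(iii)] $v_n(F(y^+)-F(y^-))=\delta_\mu(x,r)e+o(1)$ whenever $y^\pm\in B(x,2r)$ and $\pm(y^\pm-x)\cdot e\ge r/2$.
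\end{enumerate}
These statements are unchanged if $e$ is replaced by $-e$.
\end{lemma}

\begin{proof}
Take any sequence of admissible pairs with radii tending to $0$. It suffices to verify the statements along a subsequence. Rescale each pair to $(0,1)$. After passing to a subsequence, the supports in $B(0,3)$ lie in shrinking neighbourhoods of a hyperplane $L=e^\perp$.

By \eqref{eq:growth}, the mass in $B(0,4)$ is bounded, and the field of the remaining mass has bounded gradient in $B(0,3)$. So, after subtracting affine functions and passing to a further subsequence, the potentials converge in $L^1(B(0,3))$ to some $u$. Off $L$ they converge locally uniformly with all derivatives.

The rescaled measures $\sigma$ tend to zero, so $\nabla^2u=0$ near $\pm e$. Being harmonic off $L$, the function $u$ is affine on each half-ball. Let $\lambda$ be the difference of the two affine functions. Since $\Delta u$ is a measure, \eqref{eq:green} forces $\lambda=0$ on $L$. Hence $\nabla\lambda=\theta'e$ for some $\theta'$, and the rescaled measures converge weakly to $\theta'\Hn|_L$ in $B(0,3)$. Admissibility gives $\theta'>0$, and (i)--(iii) follow.
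\end{proof}

\subsection{Proof of Proposition \ref{prop:flat}}
Choose a $\mu$-density point $x_0\in K$ of $K$ and a small $r_0$ with $|\delta_\mu(x_0,r_0)-\theta|<\tau\theta$. Rescale and rotate so that $x_0=0$, $r_0=1$, and Lemma \ref{lem:blowup} holds for this pair with the last coordinate vector $e_d$. From now on $o(1)$ tends to $0$ with the original radius $r_0$, and constants may depend on $M,\theta,\tau$. Let $K_0=K\cap B(0,1/100)$. Then $\mu(K_0)\gtrsim1$ and $\sigma(B(0,2))=o(1)$.

\step{The stopping time} For $x\in K_0$ and $r\le1$, call $(x,r)$ \emph{good} if it is admissible and
\[
|y_d-x_d|\le20\tau r\qquad\text{for all }y\in E\cap B(x,2r).
\]
By Lemma \ref{lem:blowup} for the pair $(0,1)$, every $(x,1)$ is good. Let $t(x)$ be the infimum of those $t\in(0,1]$ such that $(x,r)$ is good for all $r\in[t,1]$. If $t(x)=t(y)=0$, then $|x_d-y_d|\le20\tau|x-y|$. So $\{t=0\}$ lies on a Lipschitz graph, and it suffices to show that $\{t>0\}$ has outer $\mu$-measure $o(1)$.

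For good $(x,r)$ define the jump
\[
J(x,r)=v_n\bigl(F(x+re_d)-F(x-re_d)\bigr).
\]
By Lemma \ref{lem:blowup}(i), we may take the associated vector $e$ with $e\cdot e_d\ge1/2$. Then (iii) gives $J(x,r)=\delta_\mu(x,r)e+o(1)$. In particular $|J(0,1)-\theta e_d|\le2\tau\theta$.

Suppose that $|J(x,r)-J(0,1)|\le\tau\theta$. Then $|\delta_\mu(x,r)-\theta|\le4\tau\theta$ and $|e-e_d|\le8\tau$. By (i) and (ii), $(x,r')$ is good for all $r'\in[r/2,r]$. Consequently, if $t(x)>0$, any good radius $r_x\in[t(x),2t(x))$ satisfies $|J(x,r_x)-J(0,1)|>\tau\theta$. Fix such an $r_x$. For one choice of sign,
\begin{equation}\label{eq:jump}
|F(x\pm r_xe_d)-F(\pm e_d)|\gtrsim1 .
\end{equation}
By symmetry it is enough to treat the set $K^+$ of points for which the sign is $+$.

\step{Size of the exceptional set} Write $z=(z',z_d)$ and define
\[
f(z')=\inf_{x\in K_0}\bigl(x_d+\tfrac12t(x)+|z'-x'|\bigr),\qquad\Omega=\{z:|z'|<\tfrac14,\ f(z')<z_d<\tfrac32\}.
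\]
The function $f$ is $1$-Lipschitz, and $-1/100\le f\le3/4$ for $|z'|\le1/4$. So $\Omega$ is a Lipschitz domain with dimensional constants, and it contains a ball of fixed radius about $e_d$.

Let $z\in\Omega$. Choose $x\in K_0$ with $s:=z_d-x_d>\frac12t(x)+|z'-x'|$, and put $r=\min(1,2s)$. Then $(x,r)$ is good, $s\ge r/2$, and $|z-x|\le\frac85r$. It follows that
\[
\dist(z,E)\ge r/4\ge|z-x|/8 .
\]
Hence $\Omega$ misses $E$, it lies in the rescaled $\Gamma_{1/8}(K)$, and $\dist(z,\partial\Omega)\le8\dist(z,E)$ in $\Omega$. Applying \eqref{eq:dahlberg} to $F$ with $z_0=e_d$ gives
\[
\int_{\partial\Omega}N^2\,d\Hn\lesssim\sigma(B(0,2))=o(1).
\]

For $x\in K^+$, the point $x+r_xe_d$ lies in $\Omega$, at distance between $cr_x$ and $r_x$ from $\partial\Omega$. By \eqref{eq:jump}, $N\gtrsim1$ on a subset of $\partial\Omega\cap B(x,3r_x)$ of $\Hn$-measure $\gtrsim r_x^n$. Select disjoint balls $B(x_i,3r_{x_i})$ whose fivefold dilates cover $K^+$. By \eqref{eq:growth},
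\[
\mu(K^+)\lesssim\sum_ir_{x_i}^n\lesssim\int_{\partial\Omega}N^2\,d\Hn=o(1).
\]
So for small $r_0$, the Lipschitz graph containing $\{t=0\}$ meets $K_0\subset A$ in positive measure. \qed

\end{document}
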